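\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{REMARK}{Remark}
\newenvironment{remark}{\begin{REMARK}\rm}{\end{REMARK}}

\newcommand{\alp}{\mathcal{A}}
\newcommand{\dict}{\mathcal{D}}
\newcommand{\fail}{\mathcal{E}}
\newcommand{\Pk}{\mathcal{P}_k}
\newcommand{\types}{\mathcal{T}}
\newcommand{\vfr}{\mathcal{V}}
\newcommand{\Mmap}{\mathcal{M}}
\newcommand{\target}{\mathbb{N}_{\mathrm{t}}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Hr}{\bar{H}}

\begin{document}

\title{A first passage analysis of optimal universal random number
generation from finite memory sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the generation of an exactly uniform integer in a range of size
$M$ from a finite memory source with unknown parameters. Seroussi and
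Weinberger identified the optimal generator among those that stay uniform
under every truncation of the input. They proved that it reads
$(\log M+(K/2)\log\log M+O(1))/\Hr$ symbols on average, where $\Hr$ is the
entropy rate and $K$ is the number of free parameters. We give a short,
self-contained proof of this theorem, for every alphabet size and Markov
order. Both the upper and the lower bound reduce to the expected time at
which the type class of the input reaches a given size, and this time is
computed by optional stopping. The same tools yield the expected output
length in the fixed to variable-length regime.
\end{abstract}

\section{Introduction}

The problem of extracting exactly uniform random numbers from a source of
unknown bias originates with von Neumann~\cite{vN}. A \emph{random number
generator} (RNG) is \emph{universal} in a class of sources if its output is
uniform whichever source in the class supplies the input. A \emph{fixed to
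variable-length} RNG (FVR) reads $n$ symbols and tries to make the range of
its output large. A \emph{variable to fixed-length} RNG (VFR) is given the
size $M$ of the range and tries to read few symbols.

For memoryless sources, the basic FVR is due to Elias~\cite{Elias}. VFRs were
constructed by Hoeffding and Simons~\cite{HS} and by Bernard and
Letac~\cite{BL} (see~\cite{Gravel} for a recent study), and a VFR approaching
the entropy limit was given by Zhou and Bruck~\cite{ZBdice}. Seroussi and
Weinberger~\cite{SW} treated Markov sources of any order $k$, requiring the
output to remain uniform when the input is cut off at any length. They showed
that a greedy VFR is optimal for all sources in the class at once, and that
its expected input length is
\begin{equation}\label{eq:main}
\frac{\log M+(K/2)\log\log M+O(1)}{\Hr}\,.
\end{equation}
Here $\Hr$ is the entropy rate, $K$ is the number of free parameters, and
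logarithms are binary.

The only proof of~\eqref{eq:main} we know of is the original one, which rests
on nine lemmas~\cite[Lemmas 7, 9--16]{SW}. It estimates the entropy of a
dictionary through the asymptotic redundancy of Bayes mixtures, and converts
entropy into length through a Markov chain of dictionary segments. For the
upper bound it sets the greedy VFR aside, and builds a second one by
iterating an auxiliary dictionary.

Our proof needs none of these steps. It starts from the observation
of~\cite{SW} that the greedy VFR leaves undecided a fraction
$(t\bmod M)/t$ of each type class of size $t$. We bound this fraction by
\begin{equation}\label{eq:sandwich}
\ind\{t<M\}\le\frac{t\bmod M}{t}\le\int_0^1\ind\{t<M/u\}\,du\,,
\end{equation}
where the integral is just $\min\{1,M/t\}$. The size of the type class never
decreases as symbols are read, so each indicator in~\eqref{eq:sandwich},
summed over time, is a first passage time. One estimate of the mean of that
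time therefore gives both halves of~\eqref{eq:main}. The estimate requires
only Stirling's formula and two moments of a stopped martingale.

Several ingredients are familiar. Rules that stop when a type class becomes
large appear in~\cite{ZBdice,SW} and in variable to fixed-length
coding~\cite{TW,IK}. In particular, Iri and Kosut~\cite{IK} study the
quantiles of such a stopping time for memoryless sources. Applying Wald's
identity to a random walk with a slowly changing perturbation is the method
of nonlinear renewal theory~\cite{LS,Melfi}, although we use no theorem from
that theory. The theorems below are those of~\cite{SW} and its predecessors.
Our contribution is the reduction~\eqref{eq:sandwich} and the proof
of~\eqref{eq:main} that results from it.

Section~\ref{sec:prelim} states three classical facts, in forms suited to our
purpose; they are proved in the appendices. Section~\ref{sec:fvr}, which is
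not needed afterwards, notes their consequence for FVRs.
Section~\ref{sec:vfr} proves the optimality of the greedy VFR, and
then~\eqref{eq:main}. No result of~\cite{SW} is assumed. We do not revisit
the other topics of that paper, such as twice-universality and sequential
implementation.

\section{Definitions and preliminaries}\label{sec:prelim}

\subsection{Finite memory processes and type classes}

Fix an alphabet $\alp$ of size $\alpha\ge2$ and an order $k\ge0$. The
elements of $\alp^k$ are called \emph{states}, and one of them, $s_0$, is the
initial state. The \emph{transition} $(s,a)\in\alp^k\times\alp$ leaves $s$
and enters the state formed by the last $k$ symbols of $sa$. Thus, a sequence
$x^n=x_1\ldots x_n$ describes a walk from $s_0$. Let $n_{s,a}$ count the uses
of $(s,a)$ in this walk, and let $n_s=\sum_a n_{s,a}$. The class $\Pk$
consists of the processes
\[
P(x^n)=\prod_{s,a}p(a|s)^{n_{s,a}}
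\]
whose conditional probabilities $p(a|s)$ are all positive. It has
$K=(\alpha-1)\alpha^k$ free parameters. Throughout, constants implied by
$O(\cdot)$ depend only on $P$, $k$, and $\alpha$, unless we say otherwise.

The \emph{type class} $T(x^n)$ is the set of sequences with the same counts
$n_{s,a}$ as $x^n$, and $\types_n$ is the set of type classes in $\alp^n$.
The members of a type class are equiprobable. If $f$ is the final state of
$x^n$ and $m_s$ is the number of its transitions that enter $s$, then
counting the visits to $s$ in two ways gives
\begin{equation}\label{eq:balance}
m_s+\ind\{s=s_0\}=n_s+\ind\{s=f\}\,.
\end{equation}
Hence, the counts determine $f$. Appending a symbol $a$ therefore maps all of
$T(x^n)$ into $T(x^na)$, and
\begin{equation}\label{eq:monotone}
|T(x^n)|\le|T(x^na)|\,.
\end{equation}
For a random input $X^n$, we write $T_n=T(X^n)$. With
$p_{\max}=\max_{s,a}p(a|s)<1$, we have
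\begin{equation}\label{eq:inverse}
\E\frac1{|T_n|}=\sum_{T\in\types_n}\frac{P(T)}{|T|}
\le(n+1)^{\alpha^{k+1}}p_{\max}^{\,n}\,.
\end{equation}

The first lemma expresses the known completeness of the transition counts as
a statistic~\cite{DW,Palma}. A proof is included in
Appendix~\ref{app:complete}.

\begin{lemma}\label{lem:complete}
If $A,B\subseteq\alp^n$ satisfy $P(A)=P(B)$ for all $P\in\Pk$, then
$|A\cap T|=|B\cap T|$ for all $T\in\types_n$. In fact, it suffices that
$P(A)=P(B)$ for one $P$ whose parameter lies outside a fixed set of measure
zero.
\end{lemma}

\subsection{Fluctuations of the counts}

Let $\pi$ be the stationary distribution on the states. Put
$q_{s,a}=\pi(s)p(a|s)>0$, so that $\Hr=-\sum_{s,a}q_{s,a}\log p(a|s)>0$. For
a sequence of length $n\ge1$, define
\[
Y_n=\bigl(n_{s,a}-nq_{s,a}\bigr)_{s,a}\,,\qquad
V_n=1+\frac{\|Y_n\|^2}{n}\,,
\]
where the norm is Euclidean. In terms of the linear form
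$\ell(y)=-\sum_{s,a}y(s,a)\log p(a|s)$, we have
\begin{equation}\label{eq:selfinfo}
-\log P(x^n)=n\Hr+\ell(Y_n)\,.
\end{equation}

The next lemma is the usual Stirling estimate of the size of a type class
(cf.~\cite{Whittle,MW}). We state it with an error term that is valid for
every sequence, so that atypical inputs will need no separate treatment. It
is proved in Appendix~\ref{app:size}.

\begin{lemma}\label{lem:size}
For all $n\ge1$ and all $x^n\in\alp^n$,
\[
\log|T(x^n)|=-\log P(x^n)-(K/2)\log n+O(V_n)\,.
\]
\end{lemma}

Finally, we need a crude form of Wald's identities for Markov chains
(cf.~\cite{FL}). The standard argument is given in Appendix~\ref{app:wald}.

\begin{lemma}\label{lem:wald}
For every stopping time $\tau\ge1$ with $\E\tau<\infty$,
\[
\|\E Y_\tau\|=O(1)\quad\text{and}\quad\E\|Y_\tau\|^2=O(\E\tau)\,.
\]
\end{lemma}

\section{Universal fixed to variable-length RNGs}\label{sec:fvr}

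Write $[M]=\{0,\ldots,M-1\}$. Let $\target$ be a set of positive integers
that is \emph{$c$-dense}, meaning that it meets the interval $[j/c,j]$ for
every integer $j\ge1$. An FVR assigns to each $x^n$ a range
$\Mmap(x^n)\in\target$ and a value $\rho(x^n)\in[\Mmap(x^n)]$. It is
universal if $\rho$ is uniform given $\Mmap$, under every $P\in\Pk$.

Elias's procedure~\cite{Elias}, as extended in~\cite{SW}, lists each type
class and repeatedly cuts from the front of the list the longest block whose
size is in $\target$. It outputs the size of the block containing $x^n$ and
the position of $x^n$ in that block. It is universal because the members of a
block are equiprobable.

\begin{theorem}[{\cite[Theorems 1 and 2]{SW}, \cite{MW}}]\label{thm:fvr}
Every universal FVR satisfies $\E\log\Mmap\le\E\log|T_n|$, and Elias's
procedure comes within $\log(ce)$ of this bound. Moreover,
\[
\E\log|T_n|=H(X^n)-(K/2)\log n+O(1)\,.
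\]
\end{theorem}

\begin{IEEEproof}
Suppose $\Mmap(x^n)=M$. The $M$ disjoint sets $\{\Mmap=M,\rho=r\}$ are
equiprobable under every $P$. By Lemma~\ref{lem:complete} they all meet
$T(x^n)$, so $M\le|T(x^n)|$. In Elias's procedure, the $j$th sequence from
the end of a list lies in a block of size at least $j/c$. The mean of
$\log\Mmap$ over a class of size $t$ is thus at least
$t^{-1}\log(t!/c^t)\ge\log t-\log(ce)$. The last claim is the expectation of
Lemma~\ref{lem:size}, since $\E V_n=O(1)$ by Lemma~\ref{lem:wald} with
$\tau=n$.
\end{IEEEproof}

\section{Universal variable to fixed-length RNGs}\label{sec:vfr}

\subsection{Formal definition}

A VFR $\vfr=(\dict,\Phi,M)$ consists of a prefix-free set $\dict$ of nonempty
strings (the \emph{dictionary}), an integer $M\ge2$, and a map
$\Phi:\dict\to[M]$. It stops as soon as the string it has read belongs to
$\dict$, and outputs the image of that string under $\Phi$.

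For each $n\ge0$, the VFR partitions $\alp^n$ into the sets $A_{n,r}$,
$r\in[M]$, of inputs on which it has output $r$ by time $n$, and the
\emph{failure set} $\fail_n$ of inputs on which it has not stopped. As
in~\cite{SW}, $\vfr$ is \emph{universal} if $P(A_{n,r})$ is independent of
$r$, for every $n$ and every $P\in\Pk$. When the input is truncated at length
$N$, the expected number of symbols read is
\begin{equation}\label{eq:length}
L_P(\dict_N)=\sum_{n=0}^{N-1}P(\fail_n)\,.
\end{equation}
We allow $N=\infty$, which corresponds to no truncation.

\subsection{Optimality of the greedy VFR}

The greedy VFR $\vfr^*=(\dict^*,\Phi^*,M)$ of~\cite{SW} is built one length
at a time. The set $\fail^*_0$ consists of the empty string. For $n\ge1$ and
$T\in\types_n$, consider the members of $T$ that extend a string of
$\fail^*_{n-1}$. Form as many disjoint groups of $M$ of them as possible, put
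the groups in $\dict^*$, and let $\Phi^*$ map each group onto $[M]$. Fewer
than $M$ strings are left over, and they make up $\fail^*_n\cap T$. The
members of a group are equiprobable, so $\vfr^*$ is universal.

\begin{theorem}[{\cite[Lemma 6, Theorems 6 and 7]{SW}}]\label{thm:optimal}
For all $n$ and $T\in\types_n$,
\begin{equation}\label{eq:mod}
|\fail^*_n\cap T|=|T|\bmod M\,,
\end{equation}
and $P(\fail^*_n)$ tends to zero exponentially in $n$. Every universal VFR
satisfies $P(\fail_N)\ge P(\fail^*_N)$ and $L_P(\dict_N)\ge L_P(\dict^*_N)$
for all $N$ and $P\in\Pk$. The latter inequality is strict unless
$|\dict\cap T|=|\dict^*\cap T|$ for all $T\in\types_n$, $n<N$.
\end{theorem}

\begin{IEEEproof}
For a universal VFR, Lemma~\ref{lem:complete} shows that the $M$ sets
$A_{n,r}\cap T$ have equal sizes. Hence,
$|\fail_n\cap T|\equiv|T|\pmod M$. Since $|\fail^*_n\cap T|<M$, we
obtain~\eqref{eq:mod}, and also $|\fail_n\cap T|\ge|\fail^*_n\cap T|$. This
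gives both inequalities. The decay follows from
$P(\fail^*_n)\le M\,\E(1/|T_n|)$ and~\eqref{eq:inverse}.

If $L_P(\dict_N)=L_P(\dict^*_N)$, then $|\fail_n\cap T|=|\fail^*_n\cap T|$
for all $T\in\types_n$, $n<N$. These numbers determine $|\dict\cap T|$.
Indeed, $|\dict\cap T|+|\fail_n\cap T|$ is the sum of $|\fail_{n-1}\cap T'|$
over the pairs $(T',a)$ such that appending $a$ maps $T'$ into $T$.
\end{IEEEproof}

For memoryless sources, congruences of this kind go back to~\cite{HS,BL}.

\subsection{Performance: A first passage time}

For real $b\ge1$, let
\[
\tau_b=\min\{\,n:\log|T_n|\ge b\,\}\,.
\]
By~\eqref{eq:monotone},
\begin{equation}\label{eq:tail}
\tau_b>n\quad\Longleftrightarrow\quad|T_n|<2^b\,.
\end{equation}
In particular, $P(\tau_b>n)\le2^b\,\E(1/|T_n|)$, so $\E\tau_b$ is finite
by~\eqref{eq:inverse}.

\begin{lemma}\label{lem:passage}
For all $b\ge1$,
\begin{equation}\label{eq:passage}
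\Hr\,\E\tau_b=b+(K/2)\log b+O(1)\,.
\end{equation}
In addition, for $0<\epsilon<\Hr$,
\begin{equation}\label{eq:late}
\E\bigl[\tau_b\,\ind\{\tau_b>b/(\Hr-\epsilon)\}\bigr]=O(\epsilon^{-2})\,.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Write $\tau=\tau_b$. We have $\tau\ge2$, because $|T_0|=|T_1|=1$, and
\[
\log|T_{\tau-1}|<b\le\log|T_\tau|\,.
\]
Apply Lemma~\ref{lem:size} and~\eqref{eq:selfinfo} to both ends. Since
$\|Y_\tau-Y_{\tau-1}\|\le2$, the main terms at times $\tau-1$ and $\tau$
differ by $O(1)$, and $V_{\tau-1}=O(V_\tau)$. Therefore,
\begin{equation}\label{eq:path}
\Hr\tau=b+(K/2)\log\tau-\ell(Y_\tau)+O(V_\tau)\,.
\end{equation}
Now, $2^b\le|T_\tau|\le\alpha^\tau$, so $\tau/b\ge1/\log\alpha$. It follows
that
\[
\log\tau=\log b+O(\tau/b)\,,\qquad V_\tau=1+O(\|Y_\tau\|^2/b)\,.
\]
By Lemma~\ref{lem:wald}, $\E\,\ell(Y_\tau)=O(1)$ and
$\E V_\tau=O(1+\E\tau/b)$. Taking expectations in~\eqref{eq:path}, we get
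\begin{equation}\label{eq:mean}
\Hr\,\E\tau=b+(K/2)\log b+O(1+\E\tau/b)\,.
\end{equation}
For $b$ above some constant $b_0$, the error term is at most
$O(1)+\Hr\,\E\tau/2$, so~\eqref{eq:mean} gives $\E\tau=O(b)$. The same bound
holds for $b\le b_0$, since then $\tau_b\le\tau_{b_0}$. Substituting it
in~\eqref{eq:mean} proves~\eqref{eq:passage}. It also shows that
$\E V_\tau=O(1)$.

For~\eqref{eq:late}, note that $\|Y_\tau\|\le\sqrt{\tau V_\tau}$ and
$1\le V_\tau=O(\tau)$. Hence, \eqref{eq:path} gives
$\Hr\tau-b=O(\sqrt{\tau V_\tau})$. When $\tau>b/(\Hr-\epsilon)$, the
left-hand side exceeds $\epsilon\tau$, and so $\tau=O(V_\tau/\epsilon^2)$.
The claim follows from $\E V_\tau=O(1)$.
\end{IEEEproof}

\subsection{Performance: Tight bounds}

\begin{theorem}[{\cite[Theorems 8 and 9]{SW}}]\label{thm:main}
Let $P\in\Pk$ and $0<\epsilon<\Hr$. For every $M\ge2$ and every
$N>(\log M)/(\Hr-\epsilon)$, including $N=\infty$,
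\[
L_P(\dict^*_N)=\frac{\log M+(K/2)\log\log M+O(1)}{\Hr}\,,
\]
and no universal VFR has a smaller expected input length. The implied
constant may depend on $\epsilon$, but not on $M$ or $N$.
\end{theorem}

\begin{IEEEproof}
Optimality was shown in Theorem~\ref{thm:optimal}. By~\eqref{eq:length}
and~\eqref{eq:mod},
\[
L_P(\dict^*_N)=\sum_{n=0}^{N-1}\E\,\frac{|T_n|\bmod M}{|T_n|}\,.
\]
Let $b=\log M$. Apply~\eqref{eq:sandwich} with $t=|T_n|$, and sum over $n$
using~\eqref{eq:tail}. All terms being nonnegative, we obtain
\[
\E\min\{\tau_b,N\}\le L_P(\dict^*_N)
\le\int_0^1\E\tau_{b+\log(1/u)}\,du\,.
\]
By~\eqref{eq:late}, the left-hand side is at least
$\E\tau_b-O(\epsilon^{-2})$. By~\eqref{eq:passage},
$\E\tau_{b+z}=\E\tau_b+O(1+z)$ for all $z\ge0$. Since $\log(1/u)$ is
integrable on $(0,1)$, the right-hand side is $\E\tau_b+O(1)$. The theorem
now follows from~\eqref{eq:passage}.
\end{IEEEproof}

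\begin{remark}
The proof locates the source of the second-order term. A universal VFR cannot
stop before the type class of its input has $M$ members, and the greedy VFR
stops a bounded number of symbols later on average. The term
$(K/2)\log\log M$ is the term $(K/2)\log n$ of Theorem~\ref{thm:fvr},
evaluated at that time.
\end{remark}

\begin{remark}
Universality was used only through Lemma~\ref{lem:complete}. Thus, as
in~\cite{SW}, for almost every $P$ the lower bound also holds for VFRs that
are required to be uniform, at all truncation levels, under that $P$ alone.
\end{remark}

\appendices

\section{Proof of Lemma~\ref{lem:complete}}\label{app:complete}

Let $P_T$ be the common probability of the members of $T\in\types_n$,
regarded as a polynomial in the free parameters. Then
\[
P(A)-P(B)=\sum_T\bigl(|A\cap T|-|B\cap T|\bigr)P_T\,.
\]
It suffices to show that the $P_T$ are linearly independent. The exceptional
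set can then be taken to be the union of the zero sets of all nonzero
polynomials with integer coefficients.

We use the existence of de Bruijn cycles~\cite{AEB}: one can choose a symbol
$a_s$ for each state $s$ so that the transitions $(s,a_s)$ form a single
cycle through all the states. (For $k=0$, any symbol will do.) Take the
$p(a|s)$ with $a\ne a_s$ as the free parameters. Since
$p(a_s|s)=1-\sum_{a\ne a_s}p(a|s)$, the polynomial $P_T$ has a unique term of
lowest degree, namely
\[
\prod_s\prod_{a\ne a_s}p(a|s)^{n_{s,a}}\,.
\]
This monomial determines $T$. Indeed, suppose that two sequences of length
$n$, with final states $f$ and $f'$, have equal counts off the cycle. Let
$d_s$ be the difference of their counts at $(s,a_s)$, and let $s^-$ precede
$s$ on the cycle. By~\eqref{eq:balance},
\[
d_s-d_{s^-}=\ind\{s=f'\}-\ind\{s=f\}\,.
\]
Thus, any two of the integers $d_s$ differ by at most one. They sum to zero,
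so they all vanish.

In a nontrivial linear combination of the $P_T$, the terms of least degree
are therefore distinct monomials, which cannot cancel.\hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:size}}\label{app:size}

Let $\delta=\frac12\min_{s,a}q_{s,a}$. If some count is below $\delta n$,
then $V_n>\delta^2n$, and the claim holds because each of its other three
terms is $O(n)$. Assume, then, that $n_{s,a}\ge\delta n$ for all $(s,a)$. We
first show that
\begin{equation}\label{eq:best}
\delta^{\alpha^k}F\le|T(x^n)|\le F\,,\quad\text{where }
F=\prod_s\frac{n_s!}{\prod_a n_{s,a}!}\,,
\end{equation}
by the last exit argument of~\cite{AEB} (see also~\cite{ZBmarkov}).

A sequence is determined by listing, for each state, the successive
transitions that leave it. There are $F$ families of lists with the counts of
$x^n$, which gives the upper bound. In at least $\delta^{\alpha^k}F$ of these
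families, every list has the same last entry as it has for $x^n$. We claim
that each such family comes from a sequence.

Walk from $s_0$, always taking the next unused transition in the list of the
current state, until none is available. By~\eqref{eq:balance}, a state $s$ is
visited at most $n_s+\ind\{s=f\}$ times, with equality only if all listed
transitions entering $s$ are used. The walk halts at a state $s$ on visit
number $n_s+1$, so it halts at $f$. Consequently, equality holds at every
state whose list is exhausted, $f$ being one of them. Suppose some list is
not exhausted. Among the states with such a list, let $s$ be the one that
$x^n$ leaves latest. The last transition in its list is unused, so it enters
a state $s'$ whose list is not exhausted. Then $s'\ne f$, so $x^n$ leaves
$s'$ at a later time. This contradiction proves~\eqref{eq:best}.

Now apply $\log m!=m\log(m/e)+\frac12\log m+O(1)$ to the $\alpha^k$
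factorials in the numerator of $F$ and the $\alpha^{k+1}$ in its denominator.
Each argument $m$ lies in $[\delta n,n]$, so
\[
\log|T(x^n)|=-\log P(x^n)-\Delta-(K/2)\log n+O(1)\,,
\]
where $\Delta=\sum_{s,a}n_{s,a}\log\frac{n_{s,a}}{n_sp(a|s)}$. By the
nonnegativity of divergence, both $\Delta$ and
$\sum_s n_s\log\frac{n_s}{n\pi(s)}$ are nonnegative. Adding the two, and
using $\ln v\le v-1$ and $\sum_{s,a}Y_n(s,a)=0$, we get
\begin{align*}
0\le\Delta&\le\sum_{s,a}n_{s,a}\log\frac{n_{s,a}}{nq_{s,a}}\\
&\le(\log e)\sum_{s,a}\frac{Y_n(s,a)^2}{nq_{s,a}}=O(V_n)\,,
\end{align*}
which completes the proof.\hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:wald}}\label{app:wald}

Fix $(s,a)$, and let $S_n$ be the state at time $n$. The finite chain $(S_n)$
is irreducible and aperiodic, so for every state $t$ the series
\[
g(t)=\sum_{j\ge0}\bigl[P(S_j=s,X_{j+1}=a\mid S_0=t)-q_{s,a}\bigr]
\]
converges geometrically. Separating its first term gives
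\[
g(t)=\ind\{t=s\}\,p(a|s)-q_{s,a}+\E[\,g(S_1)\mid S_0=t\,]\,.
\]
Hence, $W_n=Y_n(s,a)+g(S_n)-g(s_0)$, with $W_0=0$, is a martingale whose
increments are bounded by a constant $C$. By optional stopping and the
orthogonality of the increments,
\[
\E W_{\min\{\tau,n\}}=0\,,\qquad\E W_{\min\{\tau,n\}}^2\le C^2\,\E\tau\,.
\]
Let $n\to\infty$. Dominated convergence, with bound $C\tau$, gives
$\E W_\tau=0$, and Fatou's lemma gives $\E W_\tau^2\le C^2\,\E\tau$. Since
$Y_\tau(s,a)=W_\tau+O(1)$, the lemma follows.\hfill\IEEEQED

\end{document}
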